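\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathrm T}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf An elementary approach to the integrable kernels of multi--time processes; the Airy and the Pearcey case}

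\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Bertola and Cafasso showed that the multi--time gap probabilities of the Airy and Pearcey processes are Fredholm determinants of integrable kernels in the sense of Its, Izergin, Korepin and Slavnov. We give a short proof of both identities that uses no operator theory. In each case the two sides come from the Fredholm expansion of a single explicit kernel, by integrating out different sets of variables.

\tableofcontents

\section{Introduction and description of the proof}

In Dyson's model \cite{Dy} the eigenvalues of a random Hermitian matrix move as non--colliding Brownian particles. Scaling limits of such systems give the Airy process \cite{PS,Jo} at an edge and the Pearcey process \cite{TWP,OR} at a cusp. For both, the probability of finding no particle in prescribed sets at $n$ given times is the Fredholm determinant of an $n\times n$ matrix kernel, denoted below by $A$ and $P$ respectively.

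A kernel is called \emph{integrable} \cite{IIKS,HI} when
\[
K(\lambda,\mu)=\frac{\f^\T(\lambda)\g(\mu)}{\lambda-\mu},\qquad \f^\T(\lambda)\g(\lambda)=0 .
\]
Its resolvent is then governed by a Riemann--Hilbert problem, from which one can extract differential equations and asymptotics. Extending their single--time result \cite{BC1}, Bertola and Cafasso \cite{BC} found integrable kernels $K_A,K_P$ on contours in the complex plane such that
\begin{equation}\label{goal}
\det(\Id-\chi_{\vec I}A)=\det(\Id-K_A),\qquad \det(\Id-\chi_{\vec J}P)=\det(\Id-K_P).
\end{equation}
Here, as in \cite{BC}, the determinant of a kernel $N$ on a measure space $\Omega$ means its Fredholm expansion
\begin{equation}\label{series}
\det(\Id-N)_\Omega:=\sum_{m\geq0}\frac{(-1)^m}{m!}\int_{\Omega^m}\det\big[N(p_r,p_s)\big]_{r,s=1}^m\,\dd p_1\cdots\dd p_m ,
\end{equation}
and a matrix index is regarded as part of the point $p$.

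The proof in \cite{BC} writes the extended kernel as a triple contour integral, conjugates it by a Fourier transform, and compares the result with a block operator. The blocks are only shown to be Hilbert--Schmidt. The comparison therefore goes through Carleman's regularized determinant, its product formula and the resulting trace corrections, and is then translated back into (\ref{series}). The method was later adapted to Bessel--type processes \cite{Gi1,Gi2} and to discrete processes \cite{CG}.

In this paper we prove (\ref{goal}) in full generality (Theorems \ref{Airy} and \ref{Pearcey}) without leaving the expansion (\ref{series}). Let $\cX$ be the union of the intervals, and let $\cR,\cL$ be the two families of contours in the double integral defining $A$ or $P$. On $\cX\sqcup\cR\sqcup\cL$ we consider a kernel
\begin{equation}\label{M}
M=\begin{bmatrix}0&V&W\\0&0&F\\U&0&0\end{bmatrix},
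\end{equation}
where $U,V,W$ are exponentials and $F$ is an exponential divided by $\mu-\lambda$. Whenever a diagonal block vanishes, the corresponding variables can be integrated out of (\ref{series}), by a count of permutations (Lemma \ref{elim}). Integrating out $\cR$ and $\cL$ leaves the extended kernel, and integrating out $\cX$ leaves the integrable one:
\begin{equation}\label{key}
\det\big(\Id-(VF+W)U\big)_{\cX}=\det\left(\Id-\begin{bmatrix}0&F\\UV&UW\end{bmatrix}\right)_{\cR\sqcup\cL}.
\end{equation}
Appendix \ref{app} proves this formula, and Sections \ref{secA} and \ref{secP} write down $U,V,W,F$. The only facts used without proof are Hadamard's inequality, the theorems of Fubini and Cauchy, and the Gaussian integral.

The theorems, the kernels $K_A,K_P$ and their block structure are due to \cite{BC}. Writing a Cauchy denominator as the integral of an exponential and then permuting factors is a familiar device for the single--time Airy kernel \cite{TWA,BCF}. Liu and Ortiz \cite{LO} use it in the multi--time setting for a different contour kernel. Lemma \ref{elim} is Schur's classical complement formula, read at the level of series; related block eliminations with regularized determinants appear in \cite{Gi3}. Our contribution is the kernel (\ref{M}), which reduces the whole of (\ref{goal}) to that one lemma.

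\section{The Airy kernel}\label{secA}

Fix times $\tau_1<\dots<\tau_n$ and put
\[
\theta(x,\mu):=\frac{\mu^3}3-x\mu,\qquad \lambda_i:=\lambda-\tau_i,\qquad \mu_i:=\mu-\tau_i .
\]
Vertical lines are oriented upwards. For a fixed $C>\tau_n$, the contour $\gamma_R$ runs along two rays, from $\infty\e^{\ii\pi/3}$ to $C$ and on to $\infty\e^{-\ii\pi/3}$. The matrix Airy kernel is $A=\widetilde A-B$, where
\begin{align}
\widetilde A_{ij}(x,y)&:=\int_{\gamma_R}\frac{\dd\mu}{2\pi\ii}\int_{\ii\R+\tau_j}\frac{\dd\lambda}{2\pi\ii}\,\frac{\e^{\theta(x,\mu_i)-\theta(y,\lambda_j)}}{\lambda-\mu},\label{At}\\
B_{ij}(x,y)&:=\frac{\chi_{i<j}}{\sqrt{4\pi\Delta}}\exp\left(\frac{\Delta^3}{12}-\frac{(x-y)^2}{4\Delta}-\frac{\Delta(x+y)}2\right),\qquad\Delta:=\tau_j-\tau_i.\label{B}
\end{align}
This is the definition in \cite{BC} after a translation of the two integration variables. The inner integral in (\ref{At}) is an improper one.

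For each $i$ take real numbers $a_i^{(1)}<\dots<a_i^{(k_i)}$ and let
\[
I_i:=[a_i^{(1)},a_i^{(2)}]\cup[a_i^{(3)},a_i^{(4)}]\cup\cdots,
\]
the last interval being $[a_i^{(k_i)},\infty)$ if $k_i$ is odd. The kernel $\chi_{\vec I}A$ has entries $\chi_{I_i}(x)A_{ij}(x,y)$. We write $h(\vec a_i)$ for the column with entries $h(a_i^{(\ell)})$, and $\epsilon_k$ for the $k\times k$ matrix $\mathrm{diag}(1,-1,1,\dots)$. Columns of length $1+k_1+\dots+k_n$ are cut into blocks $[\,\cdot\,]_0,\dots,[\,\cdot\,]_n$ of lengths $1,k_1,\dots,k_n$.

\begin{theorem}[\cite{BC}]\label{Airy}
Let $\f_A:=\frac1{2\pi\ii}(\vec f_1,\dots,\vec f_n)$ and $\g_A:=(\vec g_1,\dots,\vec g_n)$, where the nonzero blocks of the columns are\footnote{We have corrected evident misprints in the arXiv version of \cite{BC}: $\lambda_j$ for $\lambda_i$ in $\vec f_i$, $\lambda$ for $\mu$ in $\vec g_j$, and the missing factor $(-1)^m$ in (\ref{series}).}
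\begin{align*}
[\vec f_i(\lambda)]_0&=\e^{\frac12\theta(0,\lambda_i)}\chi_{\gamma_R}(\lambda),&
[\vec g_j(\mu)]_0&=\e^{-\theta(0,\mu_j)}\chi_{\ii\R+\tau_j}(\mu),\\
[\vec f_i(\lambda)]_i&=\e^{\vec a_i\lambda_i}\chi_{\ii\R+\tau_i}(\lambda),&
[\vec g_j(\mu)]_i&=\epsilon_{k_i}\e^{\theta(\vec a_i,\mu_i)-\theta(0,\mu_j)}\chi_{\ii\R+\tau_j}(\mu)\quad(1\le i<j),\\
&&[\vec g_j(\mu)]_j&=\epsilon_{k_j}\e^{\frac12\theta(0,\mu_j)-\vec a_j\mu_j}\chi_{\gamma_R}(\mu).
\end{align*}
Then $K_A(\lambda,\mu):=\f_A^\T(\lambda)\g_A(\mu)/(\lambda-\mu)$ is the kernel of an integrable operator on $L^2(\gamma_R,\C^n)\oplus\bigoplus_{i=1}^nL^2(\ii\R+\tau_i,\C^n)$, and
\[
\det(\Id-\chi_{\vec I}A)=\det(\Id-K_A).
\]
\end{theorem}

\begin{remark}
For a square integrable kernel with integrable diagonal, the expansion (\ref{series}) equals $\e^{-\int N(p,p)\dd p}\det_2(\Id-N)$; see \cite[Ch.~9]{Si}. So the reading of the theorem through regularized determinants in \cite[Remark 2.1]{BC} is the same statement. We shall not use this.
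\end{remark}

\noindent\emph{Proof:} Set
\begin{equation}\label{S}
S_i(\lambda,\mu):=\sum_{\ell}(-1)^{\ell+1}\frac{\e^{a_i^{(\ell)}(\lambda-\mu)}}{\lambda-\mu}=-\int_{I_i}\e^{x(\lambda-\mu)}\dd x ,
\end{equation}
where the second equality holds for $\re\lambda<\re\mu$. Multiplying out $\f_A^\T\g_A$ gives
\begin{equation}\label{entries}
2\pi\ii\,(K_A)_{ij}(\lambda,\mu)=
\begin{cases}
\e^{\frac12\theta(0,\lambda_i)-\theta(0,\mu_j)}/(\lambda-\mu),&\lambda\in\gamma_R,\ \mu\in\ii\R+\tau_j,\\[2pt]
\delta_{ij}\,S_i(\lambda,\mu)\,\e^{\frac12\theta(0,\mu_i)},&\lambda\in\ii\R+\tau_i,\ \mu\in\gamma_R,\\[2pt]
\chi_{i<j}\,S_i(\lambda,\mu)\,\e^{\theta(0,\mu_i)-\theta(0,\mu_j)},&\lambda\in\ii\R+\tau_i,\ \mu\in\ii\R+\tau_j,
\end{cases}
\end{equation}
and zero in all other cases. In particular $\f_A^\T(\lambda)\g_A(\mu)=0$ when $\lambda,\mu$ lie on the same contour, so $K_A$ is integrable. Moreover only the $i$-th component on the line $\ii\R+\tau_i$ enters the Fredholm expansion.

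\medskip
\noindent\emph{Step 1: moving the lines to the left.} Fix $\eta>0$ smaller than every gap $\tau_{j+1}-\tau_j$. The contour $\gamma_R$ and the strips $\Sigma_j:=\{-\eta\le\re\lambda_j\le0\}$ are at positive distance from one another. On $\gamma_R$ the function $\e^{\theta(0,\mu_i)}$ decays faster than any exponential. For real $s,t$ we have
\begin{equation}\label{modulus}
|\e^{\theta(0,s+\ii t)}|=\e^{s^3/3-st^2},
\end{equation}
so on $\Sigma_j$ the function $\e^{-\theta(0,\lambda_j)}$ is bounded, and $\e^{\theta(0,\lambda_i)}$ has Gaussian decay for $i<j$.

Continue (\ref{entries}) analytically from the lines to the strips. Each entry is a finite sum of terms $b(\lambda)c(\mu)/(\lambda-\mu)$, where $|\lambda-\mu|$ is bounded below, $b$ and $c$ are bounded, and one of them decays faster than any power. Using $1+|\lambda|\le(1+|\mu|)(1+|\lambda-\mu|)$, or the same with $\lambda,\mu$ exchanged, we get
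\[
K_A(\lambda,\mu)=O\big((1+|\lambda|)^{-1}(1+|\mu|)^{-1}\big).
\]
Thus $K_A$ defines a bounded operator, and the integrand in each term of its Fredholm expansion is $O(\prod_r(1+|p_r|)^{-2})$. That integrand is holomorphic in each variable lying in a strip. By Cauchy's theorem no term changes if every line $\ii\R+\tau_j$ is replaced by
\[
L_j:=\ii\R+\tau_j-\eta .
\]
The same replacement is allowed in (\ref{At}), whose integrand is $O(1/|\lambda|)$ on $\Sigma_j$ for fixed $\mu$. Finally, for $i<j$,
\[
\theta(x,\lambda_i)-\theta(y,\lambda_j)=\Delta\lambda_j^2+(\Delta^2-x+y)\lambda_j+\tfrac13\Delta^3-\Delta x ,
\]
so the Gaussian integral $\int_{L_j}\e^{\Delta\lambda_j^2+\beta\lambda_j}\frac{\dd\lambda}{2\pi\ii}=\e^{-\beta^2/(4\Delta)}/\sqrt{4\pi\Delta}$ turns (\ref{B}) into
\begin{equation}\label{Bint}
B_{ij}(x,y)=\chi_{i<j}\int_{L_j}\frac{\dd\lambda}{2\pi\ii}\,\e^{\theta(x,\lambda_i)-\theta(y,\lambda_j)} .
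\end{equation}

\medskip
\noindent\emph{Step 2: the four blocks.} Take the disjoint unions
\[
\cX:=\bigsqcup_{i=1}^nI_i,\qquad \cR:=\bigsqcup_{i=1}^n\gamma_R,\qquad \cL:=\bigsqcup_{i=1}^nL_i ,
\]
with measures $\dd x$, $\frac{\dd\mu}{2\pi\ii}$, $\frac{\dd\lambda}{2\pi\ii}$. For $x\in\cX$, $\mu\in\cR$, $\lambda\in\cL$ define
\begin{equation}\label{blocks}
\begin{aligned}
U_{ij}(\lambda,x)&:=\delta_{ij}\,\e^{x\lambda_i},&
V_{ij}(x,\mu)&:=-\delta_{ij}\,\e^{\frac12\theta(0,\mu_i)-x\mu_i},\\
F_{ij}(\mu,\lambda)&:=\frac{\e^{\frac12\theta(0,\mu_i)-\theta(0,\lambda_j)}}{\mu-\lambda},\qquad&
W_{ij}(x,\lambda)&:=-\chi_{i<j}\,\e^{\theta(x,\lambda_i)-\theta(0,\lambda_j)},
\end{aligned}
\end{equation}
where $i,j$ label the components containing the first and the second argument.

Each block is bounded by an integrable function of its second argument. Indeed, let $x_0$ be a lower bound for all the $I_i$. We have $\re\mu_i>0$ on $\gamma_R$, and $\re\lambda_i>0$ on $L_j$ for $i<j$. Together with (\ref{modulus}) this gives
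\[
|U|\le\e^{-\eta x},\qquad |V|\le\big|\e^{\frac12\theta(0,\mu_i)-x_0\mu_i}\big|,\qquad |F|,\,|W|\le\mathrm{const}\cdot\e^{-\eta(\im\lambda)^2}.
\]
Hence (\ref{key}) holds, by Proposition \ref{three}.

By (\ref{S}), the kernels $F$, $UV$, $UW$ are the three lines of (\ref{entries}), taken on the shifted contours. So the right side of (\ref{key}) is $\det(\Id-K_A)$. Since $\theta(y,\lambda_j)=\theta(0,\lambda_j)-y\lambda_j$, formulas (\ref{At}) and (\ref{Bint}) say that $VFU=\widetilde A$ and $WU=-B$ on $\cX$. So the left side is $\det(\Id-\chi_{\vec I}A)$. \QED

\section{The Pearcey kernel}\label{secP}

The Pearcey case is shorter, because no contour has to be moved. Let $\gamma_R$ now be a contour in the open right half--plane from $\infty\e^{\ii\pi/4}$ to $\infty\e^{-\ii\pi/4}$. Put $\gamma_L:=-\gamma_R$, $\gamma:=\gamma_L\cup\gamma_R$ and
\[
\Theta_i(x,\mu):=\frac{\mu^4}4-\frac{\tau_i}2\mu^2-x\mu .
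\]
The matrix Pearcey kernel is $P=\widetilde P-Q$, where
\begin{align}
\widetilde P_{ij}(x,y)&:=\int_\gamma\frac{\dd\mu}{2\pi\ii}\int_{\ii\R}\frac{\dd\lambda}{2\pi\ii}\,\frac{\e^{\Theta_i(x,\mu)-\Theta_j(y,\lambda)}}{\lambda-\mu},\label{Pt}\\
Q_{ij}(x,y)&:=\frac{\chi_{i<j}}{\sqrt{2\pi(\tau_j-\tau_i)}}\,\e^{-\frac{(x-y)^2}{2(\tau_j-\tau_i)}}
=\chi_{i<j}\int_{\ii\R}\frac{\dd\lambda}{2\pi\ii}\,\e^{\Theta_i(x,\lambda)-\Theta_j(y,\lambda)}.\label{Q}
\end{align}
The sets $J_i:=[a_i^{(1)},a_i^{(2)}]\cup\dots\cup[a_i^{(2k_i-1)},a_i^{(2k_i)}]$ are bounded, and columns are cut into blocks of lengths $1,2k_1,\dots,2k_n$.

\begin{theorem}[\cite{BC}]\label{Pearcey}
Let $\f_P:=\frac1{2\pi\ii}(\vec f_1,\dots,\vec f_n)$ and $\g_P:=(\vec g_1,\dots,\vec g_n)$, where the nonzero blocks of the columns are
\begin{align*}
[\vec f_i(\lambda)]_0&=\e^{\frac12\Theta_i(0,\lambda)}\chi_{\gamma}(\lambda),&
[\vec g_j(\mu)]_0&=\e^{-\Theta_j(0,\mu)}\chi_{\ii\R}(\mu),\\
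[\vec f_i(\lambda)]_i&=\e^{\vec a_i\lambda}\chi_{\ii\R}(\lambda),&
[\vec g_j(\mu)]_i&=\epsilon_{2k_i}\e^{-\vec a_i\mu+(\tau_j-\tau_i)\mu^2/2}\chi_{\ii\R}(\mu)\quad(1\le i<j),\\
&&[\vec g_j(\mu)]_j&=\epsilon_{2k_j}\e^{\frac12\Theta_j(0,\mu)-\vec a_j\mu}\chi_{\gamma}(\mu).
\end{align*}
Then $K_P(\lambda,\mu):=\f_P^\T(\lambda)\g_P(\mu)/(\lambda-\mu)$ is the kernel of an integrable operator on $L^2(\gamma\cup\ii\R,\C^n)$, and
\[
\det(\Id-\chi_{\vec J}P)=\det(\Id-K_P).
\]
\end{theorem}

\noindent\emph{Proof:} Since $J_i$ is bounded, formula (\ref{S}) with $J_i$ in place of $I_i$ holds for all $\lambda,\mu$, and $S_i$ is entire. Multiplying out gives
\begin{equation}\label{entriesP}
2\pi\ii\,(K_P)_{ij}(\lambda,\mu)=
\begin{cases}
\e^{\frac12\Theta_i(0,\lambda)-\Theta_j(0,\mu)}/(\lambda-\mu),&\lambda\in\gamma,\ \mu\in\ii\R,\\[2pt]
\delta_{ij}\,S_i(\lambda,\mu)\,\e^{\frac12\Theta_i(0,\mu)},&\lambda\in\ii\R,\ \mu\in\gamma,\\[2pt]
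\chi_{i<j}\,S_i(\lambda,\mu)\,\e^{(\tau_j-\tau_i)\mu^2/2},&\lambda,\mu\in\ii\R,
\end{cases}
\end{equation}
and zero for $\lambda,\mu\in\gamma$. These entries are square integrable and have no pole at $\lambda=\mu$, so $K_P$ is an integrable operator.

Take $\cX:=\bigsqcup_iJ_i$, $\cR:=\bigsqcup_i\gamma$, $\cL:=\bigsqcup_i\ii\R$, with the same measures as before, and
\[
\begin{aligned}
U_{ij}(\lambda,x)&:=\delta_{ij}\,\e^{x\lambda},&
V_{ij}(x,\mu)&:=-\delta_{ij}\,\e^{\frac12\Theta_i(0,\mu)-x\mu},\\
F_{ij}(\mu,\lambda)&:=\frac{\e^{\frac12\Theta_i(0,\mu)-\Theta_j(0,\lambda)}}{\mu-\lambda},\qquad&
W_{ij}(x,\lambda)&:=-\chi_{i<j}\,\e^{\Theta_i(x,\lambda)-\Theta_j(0,\lambda)}.
\end{aligned}
\]
Here $|U|\le1$ and $\cX$ has finite measure, while $V,F,W$ have at least Gaussian decay in their second argument, uniformly in the first. So Proposition \ref{three} applies. The kernels $F,UV,UW$ are the three lines of (\ref{entriesP}), and (\ref{Pt}), (\ref{Q}) say that $VFU=\widetilde P$ and $WU=-Q$ on $\cX$. Thus (\ref{key}) is the desired identity. \QED

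\appendix
\section{Integrating out variables in a Fredholm expansion}\label{app}

All spaces below are finite disjoint unions of intervals and oriented contours, with the complex measures given above. The product of two kernels is defined by integration over the middle variable. We call a kernel $N$ \emph{dominated} if $|N(p,q)|\le v(q)$ for all $p,q$, where $\|v\|:=\int v(q)\,|\dd q|<\infty$. For such a kernel on $\Omega\times\Omega$, Hadamard's inequality gives
\[
\big|\det[N(p_r,p_s)]_{r,s=1}^m\big|\le m^{m/2}\,v(p_1)\cdots v(p_m).
\]
Hence (\ref{series}) converges even with absolute values inside the integrals.

\begin{lemma}\label{elim}
Let $N$ be a dominated kernel on $\Omega=Y\sqcup Z$ that vanishes on $Z\times Z$. Then
\[
N'(p,q):=N(p,q)+\int_ZN(p,z)N(z,q)\,\dd z
\]
is a dominated kernel on $Y$, and $\det(\Id-N)_\Omega=\det(\Id-N')_Y$.
\end{lemma}

\noindent\emph{Proof:} Clearly $|N'(p,q)|\le(1+\|v\|)v(q)$. A permutation $\sigma$ of $m$ letters with $c(\sigma)$ cycles satisfies $(-1)^m\operatorname{sgn}\sigma=(-1)^{c(\sigma)}$. Split each integration in (\ref{series}) between $Y$ and $Z$. By absolute convergence and the symmetry of the integrand,
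\[
\det(\Id-N)_\Omega=\sum_{m\ge0}\sum_{k\ge0}\frac1{m!\,k!}\sum_{\sigma\in\mathfrak S_{m+k}}(-1)^{c(\sigma)}\int_{Y^m\times Z^k}\prod_{r=1}^{m+k}N(p_r,p_{\sigma(r)})\,\dd p_r .
\]
Fix $m$. Since $N$ vanishes on $Z\times Z$, a permutation $\sigma$ contributes only if it sends the last $k$ indices into $\{1,\dots,m\}$. Each such $\sigma$ arises exactly once from the following construction. Choose $\rho\in\mathfrak S_m$ and a $k$-element set $T\subset\{1,\dots,m\}$. Then insert the last $k$ indices, in one of $k!$ orders, one into each arrow $r\mapsto\rho(r)$ with $r\in T$.

Insertion preserves the number of cycles, so $c(\sigma)=c(\rho)$. Whatever the order, integration over $Z^k$ leaves
\[
\prod_{r\in T}\int_ZN(p_r,z)N(z,p_{\rho(r)})\,\dd z\ \prod_{r\in\{1,\dots,m\}\setminus T}N(p_r,p_{\rho(r)}).
\]
The $k!$ orders cancel the factor $1/k!$, and the sum over all subsets $T$ is $\prod_{r=1}^mN'(p_r,p_{\rho(r)})$. What remains is the $m$-th term of $\det(\Id-N')_Y$. \QED

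\begin{prop}\label{three}
Identity (\ref{key}) holds for any dominated kernels $U$ on $\cL\times\cX$, $V$ on $\cX\times\cR$, $F$ on $\cR\times\cL$ and $W$ on $\cX\times\cL$.
\end{prop}

\noindent\emph{Proof:} The kernel $M$ in (\ref{M}) is dominated. Lemma \ref{elim} with $Z=\cX$ turns $\det(\Id-M)$ into the right side of (\ref{key}). With $Z=\cR$ it replaces $M$ by
\[
\begin{bmatrix}0&VF+W\\U&0\end{bmatrix}\quad\text{on }\cX\sqcup\cL ,
\]
and a further application with $Z=\cL$ gives the left side. \QED

\end{document}
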